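\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sf}{\mathbf{S4}}
\newcommand{\Grz}{\mathbf{Grz}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\up}{{\uparrow}}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\ol}{\overline}
\newcommand{\gw}{\omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}

\begin{document}

\title{Modal logics of the \v{C}ech--Stone compactifications of ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
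\maketitle

\begin{abstract}
Shehtman asked for an axiomatization of the modal logic of $\beta(\gw^n)$, for each $n$, and for a description of the logics of the \v{C}ech--Stone compactifications of all ordinals. Partial answers are known under additional set-theoretic hypotheses. We solve both problems in $\ZFC$. The logic of $\beta(\gw^n)$ is obtained from $\Sf$ by adding one explicit axiom, and the logic of any $\beta\gamma$ can be read off the Cantor normal form of $\gamma$ and its cofinality.
\end{abstract}

\section{Introduction}

This paper deals with the topological semantics of modal logic going back to McKinsey and Tarski \cite{MT}, in which $\Box$ denotes the interior operator. Every space determines an extension of $\Sf$, and one would like to identify this extension for the spaces that occur in practice. For ordinals the answer is given by the work of Abashidze \cite{Aba} and Blass \cite{Bla}: one obtains Grzegorczyk's logic and its extensions of bounded depth.

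The \v{C}ech--Stone compactification of an ordinal is a much harder object. If the ordinal has countable cofinality, its remainder contains $\gw^*=\beta\gw\setminus\gw$, many of whose properties are independent of $\ZFC$. Bezhanishvili and Harding \cite{BH} showed that the logic of $\beta\gw$ is $\mathbf{S4.1.2}$, assuming that all infinite maximal almost disjoint families on $\gw$ have size continuum. Shehtman then posed two problems, recorded in \cite{BBLM}: to axiomatize the logic of $\beta(\gw^n)$ for every $n$, and to describe the logics of $\beta\gamma$ for all ordinals $\gamma$.

The strongest results known to us are due to G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan and van Mill \cite{BBLM}. Using the Continuum Hypothesis they found a finite axiomatization of the logic of $\beta(\gw^2)$. They also treated the second problem for the ordinals whose Cantor normal form satisfies an additional condition. The case $n\geq 3$ of the first problem and the general case of the second were left open.

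Below we solve both problems for all ordinals, with no hypotheses beyond $\ZFC$. The countermodels bear some resemblance to those that Beklemishev and Gabelaia \cite{BG} developed for the provability logic $\mathbf{GLP}$.

\section{Preliminaries}

A \emph{valuation} on a space $X$ assigns subsets of $X$ to the propositional variables. It is extended to all formulas by reading $\Box$ as interior and $\Diamond$ as closure. The set of formulas whose value is always $X$ is denoted $\Log(X)$. A map is \emph{interior} if it is continuous and open. The logic of $X$ is contained in that of any open subspace and of any interior image of $X$. If $X$ is the union of two open subspaces, its logic is the intersection of their logics.

A \emph{frame} is a quasi-ordered set $(F,\leq)$, regarded as a space whose open sets are the upsets. We write $\up w$ for $\{v:w\leq v\}$ and call $w$ a \emph{root} if $\up w=F$. A \emph{cluster} is a class of the equivalence relation $w\leq v\leq w$. The \emph{depth} of a finite poset is the largest size of a chain in it, and the depth of its point $t$ is the depth of $\up t$. Trees are finite and have the root at the bottom. In a tree, $u^-$ is the parent of $u$ and $u\wedge v$ is the greatest lower bound of $u$ and $v$.

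For $1\leq n<\gw$ let $\Grz_n$ be the logic of the finite posets of depth at most $n$, and let $\Grz_\gw$ be the logic of all finite posets, that is, Grzegorczyk's logic. The following facts can be found in \cite{CZ}. Each $\Grz_n$, $1\leq n\leq\gw$, is axiomatized over $\Sf$ by a single formula $\zeta_n$. One can take
\[
\zeta_\gw:=\Box(\Box(p\to\Box p)\to p)\to p,\qquad \zeta_n:=\zeta_\gw\land\mathrm{bd}_n,
\]
where $\mathrm{bd}_1:=\Diamond\Box p_1\to p_1$ and $\mathrm{bd}_{n+1}:=\Diamond(\Box p_{n+1}\land\neg\mathrm{bd}_n)\to p_{n+1}$. A finite frame validates $\zeta_n$ iff it is a poset of depth at most $n$. For finite $n$ the logic $\Grz_n$ is \emph{locally tabular}: it has only finitely many nonequivalent formulas in any finite set of variables.

Ordinals carry the order topology, and $\gw^\alpha$ denotes ordinal exponentiation. For an ordinal $\gamma>0$ let $m(\gamma)$ be the least positive integer $m$ such that $\gamma\leq\gw^m$, and let $m(\gamma):=\gw$ if there is none.

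\begin{thm}[Abashidze, Blass; see also \cite{BM}]\label{AB}
$\Log(\gamma)=\Grz_{m(\gamma)}$, for every ordinal $\gamma>0$.
\end{thm}

Shehtman's problems concern the compactified counterpart of this theorem.
\begin{itemize}
\item Axiomatize $\Log(\beta(\gw^n))$, for each positive integer $n$.
\item Which logics have the form $\Log(\beta\gamma)$, for an ordinal $\gamma$?
\end{itemize}
They are answered by Theorems \ref{first} and \ref{second}, respectively. We claim no priority for a $\ZFC$ proof of the case $n=1$ alone, which may well be known.

We use some standard properties of $\beta X$ (see \cite{Eng}). A bar always denotes closure in $\beta X$. If $X$ is normal, then
\begin{equation}\label{wallman}
\ol A\cap\ol B=\ol{A\cap B},\quad\text{for all closed $A,B\subseteq X$.}
\end{equation}
If $C$ is clopen in $X$, then $\ol C$ is a clopen copy of $\beta C$. For countable $X$ these sets form a base of $\beta X$. A locally compact $X$ is open in $\beta X$. Ordinals are normal and locally compact, and $\beta\gamma=\gamma+1$ whenever $\cf(\gamma)>\gw$. For $1\leq d<\gw$, the ordinal $\gw^d$ is homeomorphic to the topological sum of $\gw$ copies of $[1,\gw^{d-1}]$.

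Let us compare our construction with that of \cite{BG}. There a tree-like frame is cut into \emph{sheets}. The order between the sheets is realized on an ordinal by an operation called \emph{$d$-product}. The structure inside a sheet is realized on the limit points by a second, nonconstructive device: the topology is made maximal in a way that does not disturb the rank function. Our construction has a similar division of labor, and we borrow the term sheet. The sheets are handled by a space that can be described as a $d$-product. The order inside a sheet is realized by the maximal filters on the levels of this space, which are the new points of its compactification.

Two further ingredients are needed. One is a family of axioms expressing \eqref{wallman} without a name for $X$. The other is a supply of closed sets in $\beta X$, defined by Fubini products of filters with the coordinates taken in an unusual order. The frame is realized on these closed sets only, and so we never have to analyze the whole remainder. This is why no additional hypothesis is required.

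The plan is the following. The axioms are introduced and proved sound in Section 3, and Section 4 provides finite countermodels. In Section 5 both problems are reduced to a main lemma on interior maps. Sections 6 and 7 contain the two constructions on which this lemma rests, and Section 8 puts them together. In the Appendix we compare the resulting logics.

\section{Grounded formulas and the logics $\R_n$}

\begin{defn}
Let $\cH_0:=\{\bot\}$, and let $\cH_{k+1}$ consist of all formulas
\[
\Box(\Box A\to H)\lor\Box(\Box A'\to H'),
\]
where $H,H'\in\cH_k$ and $A,A'$ are arbitrary. The members of $\bigcup_k\cH_k$ are called \emph{grounded}. Let $\nu_k$ be the member of $\cH_k$ obtained by using a new variable for $A$ and for $A'$ at each place of the recursion.
\end{defn}

Thus $\cH_k$ is the set of substitution instances of $\nu_k$. From now on we identify formulas that are equivalent in $\Sf$. Every grounded $H$ is equivalent to $\Box H$, and so to $\Box(\Box\top\to H)$. Hence $\cH_k\subseteq\cH_{k+1}$, and the class of grounded formulas is closed under disjunction and under the operations $H\mapsto\Box(\Box A\to H)$.

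\begin{defn}
For $1\leq n\leq\gw$ and $k<\gw$ put
\[
\sigma_{n,k}:=\Box(\Box\zeta_n\to\nu_k)\to\nu_k,
\]
where $\zeta_n$ and $\nu_k$ are written in disjoint sets of variables. Let
\[
\R_n:=\Sf+\sigma_{n,n}\quad(n<\gw),\qquad \R_\gw:=\Sf+\{\sigma_{\gw,k}:k<\gw\}.
\]
\end{defn}

\begin{prop}\label{sound}
Let $X$ be a normal locally compact Hausdorff space in which $\Grz_n$ is valid, $1\leq n\leq\gw$. Then $\R_n\subseteq\Log(\beta X)$.
\end{prop}

\begin{proof}
Fix a valuation on $\beta X$. We claim that the set of points refuting a grounded formula has the form $\ol C$, with $C$ closed in $X$.

For $\bot$ take $C=X$. For a disjunction use \eqref{wallman}. Suppose $H$ fails exactly on $\ol C$, and let $U$ be the value of $\Box A$. Then $\Box(\Box A\to H)$ fails exactly on the closure of $U\cap\ol C$. As $U$ is open, this is the closure of $U\cap C$, and hence of a closed subset of $X$. The claim follows.

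Now let $\nu_k$ fail exactly on $\ol C$. Since $X$ is open in $\beta X$, the formula $\Box\zeta_n$ is true at all points of $X$. Therefore $\Box\zeta_n\to\nu_k$ fails on $C$, and $\Box(\Box\zeta_n\to\nu_k)$ fails on $\ol C$. Thus $\sigma_{n,k}$ is true everywhere.
\end{proof}

\section{Roaches}

Frames of essentially the following kind were introduced in \cite{BBLM}, and we retain their name.

\begin{defn}
Let $1\leq n\leq\gw$. An \emph{$n$-roach} is a finite frame $F$ together with an upset $G\subseteq F$ and a monotone map $r:F\to G$ such that
\begin{enumerate}
\item $G$ is a poset of depth at most $n$;
\item $w\leq r(w)$ for all $w\in F$, and $r(t)=t$ for all $t\in G$.
\end{enumerate}
\end{defn}

It follows that $G\cap\up w=\up r(w)$, and that $r$ is constant on clusters. Each subframe $\up w$ of an $n$-roach is a rooted $n$-roach. Every $\gw$-roach is an $n$-roach for some finite $n$.

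We are going to show that each non-theorem $\phi$ of $\R_n$ is refuted in an $n$-roach. Throughout this section all formulas are built from a fixed nonempty finite set of variables containing those of $\phi$. Let $\Phi$ be the set of subformulas of $\phi$, and let $(W,\leq)$ be the canonical model of $\R_n$ in these variables. Let $E\subseteq W$ consist of the points containing $\Box\zeta$ for every substitution instance $\zeta$ of $\zeta_n$. Then $E$ is an upset, and its points contain all theorems of $\Grz_n$.

\begin{lem}\label{push}
Let $H\in\cH_n$ if $n<\gw$, and let $H$ be any grounded formula if $n=\gw$. If $H$ fails at $w\in W$, then it fails at some point of $E\cap\up w$.
\end{lem}

\begin{proof}
Let $\zeta$ be an instance of $\zeta_n$. By the axiom, there is a point above $w$ at which $\Box\zeta$ holds and $H$ fails. Since $\Box\zeta$ persists upwards, we can repeat this for any finite number of instances. Hence the set consisting of $\neg H$, all the formulas $\Box\zeta$, and all the boxed formulas of $w$ is consistent. Any point of $W$ containing it is as required.
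\end{proof}

\begin{prop}\label{fmp-n}
If $n<\gw$ and $\R_n\nvdash\phi$, then $\phi$ is refuted in a rooted $n$-roach.
\end{prop}

\begin{proof}
By local tabularity $E$ is finite. Its points are distinguished by formulas, so the frame $E$ validates $\zeta_n$. Thus $E$ is a poset of depth at most $n$.

Each point of $E$ is definable in $W$. Indeed, choose pairwise contradictory formulas $\chi_t\in t$, for $t\in E$, each deciding all the variables. Let $\Delta$ be the conjunction of $\bigvee_t\chi_t$, of the formulas $\chi_t\to\Diamond\chi_s$ for $t\leq s$, and of the formulas $\chi_t\to\neg\Diamond\chi_s$ for $t\not\leq s$. The relation ``$\chi_t\land\Box\Delta$ holds at $w$'' is a bisimulation, so it implies $w=t$. Consequently, for each $t\in E$ there is a formula $A_t$ true exactly on $\up t$.

By recursion on depth, call $t\in E$ \emph{essential} if the set of essential points strictly above $t$ has no least element.\footnote{This is a version of the removal of beat points from a finite space \cite{Sto}.} In particular, maximal points are essential. For every $t\in E$ there is a least essential point $c(t)\geq t$.

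\medskip
\textsc{Claim 1.} For each essential $t$ of depth $d$ there is a $K_t\in\cH_{d-1}$ such that $H_t:=\Box(\Box A_t\to K_t)$ fails in $W$ exactly at the points $w\leq t$.

It is enough to make $t$ the only point of $\up t$ refuting $K_t$. If $t$ is maximal, put $K_t:=\bot$. Otherwise, the set of essential points strictly above $t$ has two distinct minimal elements $t_1,t_2$. Using induction on depth, put $K_t:=H_{t_1}\lor H_{t_2}\in\cH_{d-1}$. This formula fails at $t$. If it fails at $u\geq t$, then $u\leq t_1,t_2$, whence $t\leq u\leq c(u)\leq t_1,t_2$. By the choice of $t_1$ and $t_2$ we get $c(u)=t$, and so $u=t$.

\medskip
\textsc{Claim 2.} For each $w\in W$ there is a least essential point $c(w)\geq w$.

By Lemma \ref{push} with $H=\bot$, the set $E\cap\up w$ is nonempty, so it contains essential points. If $t_1,t_2$ are any two of them, the formula $H_{t_1}\lor H_{t_2}\in\cH_n$ fails at $w$. By the same lemma it fails at some $t\in E\cap\up w$. Then $w\leq c(t)\leq t_1,t_2$. So the essential points above $w$ form a finite downward directed set, which proves the claim.

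\medskip
Clearly, $c:W\to E$ is monotone. Let $F$ be the disjoint union of $E$ and the finite set of pairs $[w]:=(w\cap\Phi,\,c(w))$, for $w\in W$. Keep the order of $E$, and put
\begin{itemize}
\item $(a,t)\leq(a',t')$ iff $t\leq t'$ and every boxed formula of $a$ is in $a'$;
\item $(a,t)\leq s$ iff $t\leq s$, for $s\in E$.
\end{itemize}
No pair lies above a point of $E$. With $G:=E$ and $r(a,t):=t$, the frame $F$ is an $n$-roach. Keep the valuation on $E$, and make a variable true at $(a,t)$ iff it belongs to $a$.

By induction, a formula of $\Phi$ is true at $[w]$ iff it belongs to $w$. We check the case of $\Box\psi$. If $\Box\psi\in w$, then $\psi\in a'$ whenever $[w]\leq(a',t')$, and $\psi$ holds at every $s\geq c(w)$ because $c(w)\geq w$. If $\Box\psi\notin w$, there is a $v\geq w$ with $\psi\notin v$, and $[w]\leq[v]$. Hence, for any $w$ not containing $\phi$, the rooted $n$-roach $\up[w]$ refutes $\phi$.
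\end{proof}

For $n=\gw$ the set $E$ is infinite, and we argue differently.

\begin{prop}\label{fmp-w}
If $\R_\gw\nvdash\phi$, then $\phi$ is refuted in a rooted $\gw$-roach.
\end{prop}

\begin{proof}
Write $w\lhd t$ if $t\in E$, $w\leq t$, and every grounded formula that fails at $w$ also fails at $t$. Grounded formulas are closed under disjunction. So, by Lemma \ref{push} and compactness, for each $w$ there is a $t$ with $w\lhd t$. Moreover,
\begin{equation}\label{sim}
\text{if $w\lhd t$ and $w\leq v$, then $v\lhd t'$ for some $t'\geq t$.}
\end{equation}
Indeed, let $\Box A\in v$ and let $H\notin v$ be grounded. The grounded formula $\Box(\Box A\to H)$ fails at $w$, hence at $t$. Thus some point above $t$ satisfies $\Box A\land\neg H$. By compactness, one point $t'\geq t$ does so for all such $A$ and $H$. It belongs to $E$, because $E$ is an upset.

Say that two points of two models \emph{agree} if they satisfy the same formulas of $\Phi$. We prove that, whenever $w\lhd t$, there is a model on an $\gw$-roach with a root $x$ such that $x$ agrees with $w$ and $r(x)$ agrees with $t$. The proposition then follows by taking $w$ with $\phi\notin w$. We use induction on the number of boxed formulas of $\Phi$ that fail at $w$.

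For each such formula $\Box\psi$ choose a witness $v\geq w$ with $\psi\notin v$. Let $C$ consist of $w$ and of those witnesses that satisfy the same boxed formulas of $\Phi$ as $w$. Each remaining witness $v_i$ satisfies more of them. By \eqref{sim} choose $t_i\geq t$ with $v_i\lhd t_i$, and let $(F_i,G_i,r_i)$, with root $x_i$, be the model provided by the induction hypothesis. Note that $G_i=\up r_i(x_i)$. Since $t$ is consistent with $\Grz_\gw$, there is also a model on a finite poset $N$ whose root $t^*$ agrees with $t$.

Take the disjoint union of $C$, $N$ and all $F_i$, with their valuations. Put $t^*$ below all points of all $G_i$, and make $C$ a cluster lying below everything. Let $G:=N\cup\bigcup_iG_i$. Let $r$ extend all $r_i$, be the identity on $N$, and send $C$ to $t^*$. The result is a rooted $\gw$-roach.

The only point outside $C$ that acquires new successors is $t^*$. A boxed formula of $\Phi$ true at $t$ is true at $t_i$, hence throughout $G_i$. So, by induction on formulas, $t^*$ still agrees with $t$. Next, a boxed formula of $\Phi$ true at $w$ is true at $t$ and at each $v_i$, hence at $t^*$ and at each $x_i$. One that fails at $w$ has a witness in $C$ or at some $x_i$. Another induction on formulas shows that each point of $C$ agrees with its original in $W$.
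\end{proof}

\section{The logics of compactified ordinals}

The topological content of the paper is concentrated in one statement, which will be proved in Section 8.

\begin{lem}[main]\label{main}
Let $F$ be a rooted $n$-roach, $n<\gw$. Then there is an interior map from $\beta(\gw^d)$ onto $F$, for some $d$ with $1\leq d\leq n$.
\end{lem}

It gives the solution of the first problem and of its transfinite version.

\begin{thm}\label{first}
Let $\alpha\geq1$ be an ordinal such that $\cf(\gw^\alpha)=\gw$, and let $n:=\min(\alpha,\gw)$. Then $\Log(\beta(\gw^\alpha))=\R_n$. In particular,
\[
\Log(\beta(\gw^n))=\Sf+\sigma_{n,n},\quad\text{for all $1\leq n<\gw$.}
\]
\end{thm}

\begin{proof}
Theorem \ref{AB} and Proposition \ref{sound} show that $\R_n$ is valid in $\beta(\gw^\alpha)$. Suppose $\R_n\nvdash\phi$. By Proposition \ref{fmp-n} or \ref{fmp-w} and Lemma \ref{main}, $\phi$ is refuted in $\beta(\gw^d)$ for some finite $d\leq\alpha$.

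Choose a sequence $(\delta_i)_{i<\gw}$ cofinal in $\gw^\alpha$ with $\delta_i+\gw^{d-1}\leq\delta_{i+1}$. The union of the intervals $(\delta_i,\delta_i+\gw^{d-1}]$ is clopen in $\gw^\alpha$ and homeomorphic to $\gw^d$. Hence $\beta(\gw^d)$ is an open subspace of $\beta(\gw^\alpha)$, and $\phi$ is refuted in the latter.
\end{proof}

\begin{cor}\label{roachlogic}
For $1\leq n\leq\gw$, the logic $\R_n$ is the logic of the class of $n$-roaches, and it is decidable. Also, $\R_\gw=\bigcap_{n<\gw}\R_n$.
\end{cor}

\begin{proof}
By Lemma \ref{main} and the proof above, every rooted $n$-roach is an interior image of an open subspace of $\beta(\gw^n)$. So $\R_n$ is valid in all $n$-roaches, and completeness was proved in Section 4. The theorems of $\R_n$ and the formulas refutable in $n$-roaches can both be effectively enumerated, whence decidability. The last statement holds because each $\gw$-roach is an $n$-roach for some finite $n$.
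\end{proof}

We turn to the second problem. The reduction to the last term of the Cantor normal form follows \cite{BBLM}.

\begin{thm}\label{second}
Let $\gamma>0$ be an ordinal, and let $\gw^\alpha$ be the last term of its Cantor normal form. Then
\[
\Log(\beta\gamma)=\begin{cases}
\R_{\min(\alpha,\gw)}\cap\Grz_{m(\gamma)}, & \text{if $\cf(\gamma)=\gw$,}\\
\Grz_{m(\gamma)}, & \text{otherwise.}
\end{cases}
\]
The logics of the \v{C}ech--Stone compactifications of nonzero ordinals are exactly
\[
\Grz_m\quad(1\leq m\leq\gw)\qquad\text{and}\qquad\R_n\cap\Grz_m\quad(1\leq n\leq m\leq\gw).
\]
\end{thm}

\begin{proof}
If $\gamma$ is a successor, then $\beta\gamma=\gamma$. If $\cf(\gamma)>\gw$, then $\beta\gamma=\gamma+1$ and $m(\gamma+1)=m(\gamma)=\gw$. In both cases Theorem \ref{AB} applies.

Suppose $\cf(\gamma)=\gw$ and write $\gamma=\delta+\gw^\alpha$. The interval $(\delta,\gamma)$ is clopen in $\gamma$ and homeomorphic to $\gw^\alpha$, and its complement is compact. So $\beta\gamma$ is the union of two open subspaces, $\gamma$ and a copy of $\beta(\gw^\alpha)$. The formula now follows from Theorems \ref{AB} and \ref{first}.

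Since $\min(\alpha,\gw)\leq m(\gamma)$, only the listed logics occur. Conversely, $\Grz_m$ is obtained from $\gamma=\gw^{m-1}+1$ if $m<\gw$, and from $\gamma=\gw^\gw+1$ if $m=\gw$. The logic $\R_n\cap\Grz_m$ is obtained from $\gw^n$ if $n=m$, from $\gw^{m-1}+\gw^n$ if $n<m<\gw$, and from $\gw^\gw+\gw^n$ if $n<m=\gw$.
\end{proof}

In the Appendix we check that this list has no repetitions, and that $\R_\gw$, unlike the other $\R_n$, is not finitely axiomatizable.

\section{Sheets and $d$-products}

We begin with a criterion that will be used twice to produce interior maps.

\begin{lem}\label{criterion}
Let $T$ be a tree, and let $(D_u)_{u\in T}$ be nonempty closed subsets of a space such that
\begin{enumerate}
\item $D_u\cap D_v=D_{u\wedge v}$, for all $u,v\in T$;
\item $D_u\setminus D_{u^-}$ is dense in $D_u$, for every $u$ other than the root.
\end{enumerate}
Then each point $p$ of $P:=\bigcup_uD_u$ has a least $u$ with $p\in D_u$, and the resulting map $g:P\to T$ is interior and onto.
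\end{lem}

\begin{proof}
By (i), $g$ is well defined and $D_u=\{p:g(p)\leq u\}$. So the preimages of downsets are closed. By (ii), $g^{-1}(u)$ is dense in $D_u$, and in particular nonempty. If $g(p)\leq u$, then $p\in D_u$, so every neighborhood of $p$ meets $g^{-1}(u)$. Hence $g$ is open.
\end{proof}

\begin{defn}
Let $T$ be a tree with some of its parent--child edges marked. The connected components of the graph of marked edges are called \emph{sheets}. Each sheet $S$ has a least element $\min S$. The sheets form a tree $\Sigma$, in which $S\leq S'$ iff $\min S\leq\min S'$. Its root is denoted $S_1$. For $S\neq S_1$, the parent $S^-$ is the sheet containing $(\min S)^-$.
\end{defn}

Fix such a tree $T$ for this section and the next one, and let $d$ be the depth of $\Sigma$. Fix also an arbitrary linear order on each sheet.

Let $S_1<S_2<\dots<S_l=S$ be the path from the root to a sheet $S$. We associate with $S$ the set of \emph{coordinates}
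\[
I_S:=S_1\cup\dots\cup S_l\cup\{S_1,\dots,S_l\}.
\]
Thus a coordinate is either a node or a sheet. We order $I_S$ linearly as follows:
\begin{equation}\label{order}
\text{nodes of $S_l$},\ \ \text{nodes of $S_{l-1}$},\ \ \dots,\ \ \text{nodes of $S_1$},\ \ S_1,\ S_2,\ \dots,\ S_l.
\end{equation}
For $S\neq S_1$, the set $I_{S^-}$ is an interval of $I_S$. It is preceded by the nodes of $S$ and followed by the single coordinate $S$.

Let $X_S$ be the set of all functions from $I_S$ to $\gw$, and put
\[
X:=\bigcup_{S\in\Sigma}X_S,\qquad X_{\leq S}:=\bigcup_{S'\leq S}X_{S'}.
\]
We call the sets $X_S$ \emph{levels}. Under inclusion of functions $X$ is a forest. A point of $X_S$ has infinitely many children in $X_{S'}$, for each child $S'$ of $S$. Give $X$ the topology generated by the \emph{cones} $V_x:=\{y\in X:x\subseteq y\}$ and their complements. A basic neighborhood of $x$ is then obtained from $V_x$ by removing the cones of finitely many children of $x$.

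Recall from \cite{BG} that the $d$-product $K\otimes_dY$ results from $Y$ when every isolated point is replaced by a copy of $K$. If $K_S$ denotes the cone of a point of $X_S$, then $K_S$ is a singleton for maximal $S$, and otherwise
\[
K_S\simeq\Bigl(\bigsqcup\{K_{S'}:S'\text{ is a child of }S\}\Bigr)\otimes_d[1,\gw].
\]
Hence $K_{S_1}$ is a countable compact Hausdorff space with a single point of maximal Cantor--Bendixson rank, and this rank is $d-1$. By the Mazurkiewicz--Sierpi\'nski theorem \cite{MS}, it is homeomorphic to $[1,\gw^{d-1}]$. As $X$ is the sum of the cones $V_x$ with $x\in X_{S_1}$, we obtain $X\simeq\gw^d$.

Each level $X_S$ is a discrete subspace of $X$, and its closure in $X$ is $X_{\leq S}$. Put $Z_S:=\ol{X_S}\subseteq\beta X$. For convenience, let $Z_{S_1^-}$ and $X_{\leq S_1^-}$ be empty. The next lemma says that passing to $\beta X$ does not disturb the division into levels, and that the new points are ultrafilters on the levels.

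\begin{lem}\label{levels}
\begin{enumerate}
\item $Z_S\cap Z_{S'}=Z_{S\wedge S'}$, and there is an interior map $\pi$ from $\beta X$ onto $\Sigma$ such that $\pi^{-1}(S)=Z_S\setminus Z_{S^-}$.
\item If $\pi(p)=S$, then at most one ultrafilter on $X_S$ converges to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The equation follows from \eqref{wallman}, since $X_{\leq S}\cap X_{\leq S'}=X_{\leq S\wedge S'}$. The sets $Z_S$ cover $\beta X$, and $Z_S\setminus Z_{S^-}$ contains $X_S$. Apply Lemma \ref{criterion}.

(ii) Choose a clopen $C\subseteq X$ disjoint from $X_{\leq S^-}$ with $p\in\ol C$. The set $A:=C\cap X_S=C\cap X_{\leq S}$ is closed and discrete in $X$, and it belongs to every ultrafilter on $X_S$ converging to $p$. Two distinct such ultrafilters would give disjoint subsets of $A$ with $p$ in both closures, contrary to \eqref{wallman}.
\end{proof}

\section{Large coordinates}

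It remains to realize the order inside the sheets. Let $J$ be a finite linearly ordered set, and let $J_{<j}$ be the set of predecessors of $j\in J$. We say that $j$ is \emph{large} at an ultrafilter $q$ on the set of functions $J\to\gw$ if $q$ contains all the sets
\[
M(j,h):=\{x:x(j)>h(x\rst J_{<j})\},
\]
where $h$ is any function with values in $\gw$.

Let $\Lambda\subseteq J=\{j_1<\dots<j_k\}$. A set $A$ of functions $J\to\gw$ is \emph{$\Lambda$-positive} if
\[
Q_1\,x(j_1)\ \dots\ Q_k\,x(j_k)\ \ (x\in A),
\]
where $Q_i$ is ``there exist infinitely many'' if $j_i\in\Lambda$, and ``there exists'' otherwise. These are the positive sets of a Fubini product of Fr\'echet filters and trivial filters (cf.\ \cite{Kat}).

\begin{lem}\label{fubini}
A set is $\Lambda$-positive iff it belongs to an ultrafilter at which every $j\in\Lambda$ is large.
\end{lem}

\begin{proof}
The negation of positivity of $A$ is a statement with the quantifiers ``for all sufficiently large'' and ``for all''. Choosing the thresholds as functions of the earlier coordinates, we see that it holds iff $A\cap\bigcap_{j\in\Lambda}M(j,h_j)=\emptyset$ for some functions $h_j$. Also, $M(j,h)\cap M(j,h')=M(j,\max(h,h'))$. Hence $A$ is $\Lambda$-positive iff $A$ and the sets $M(j,h)$, $j\in\Lambda$, have the finite intersection property.
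\end{proof}

\begin{defn}
Let $u$ be a node of a sheet $S$. Put
\[
\Lambda_u:=\{v\in I_S\cap T:v\not\leq u\}\cup\{S_1\},
\]
where $\leq$ is the order of $T$. Let $E_u$ be the set of ultrafilters on $X_S$ at which every coordinate in $\Lambda_u$ is large with respect to the order \eqref{order}. Let $D_u\subseteq\beta X$ be the set of their limits.
\end{defn}

The set $E_u$ is closed in the space of ultrafilters on $X_S$, and it is nonempty by Lemma \ref{fubini}. So $D_u$ is a nonempty compact subset of $Z_S$. We call a set $C\subseteq X$ \emph{$u$-positive} if $C\cap X_S$ is $\Lambda_u$-positive. By Lemma \ref{fubini}, for clopen $C$ we have
\begin{equation}\label{meets}
\ol C\cap D_u\neq\emptyset\iff\text{$C$ is $u$-positive.}
\end{equation}

\begin{lem}\label{attach}
Let $u\in S\neq S_1$ and $w:=(\min S)^-$. Then $D_u\cap Z_{S^-}=D_w$.
\end{lem}

\begin{proof}
A node in $I_{S^-}$ lies below $u$ iff it lies below or at $w$. Hence $\Lambda_u\cap I_{S^-}=\Lambda_w$.

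Let $C$ be clopen and $w$-positive. Fix any values $y$ for the nodes of $S$. For every $x\in C\cap X_{S^-}$, all but finitely many children of $x$ belong to $C$. In particular, $C$ contains an extension of $x\cup y$ to $I_S$. Now look at the statement that $C$ is $u$-positive. Its first quantifiers range over $y$, the next ones are those for $w$-positivity, and the last one is ``there exists'' over the coordinate $S$. We have just seen that the part following the first block is true for every $y$. So $C$ is $u$-positive. By \eqref{meets} it follows that $D_w\subseteq D_u$, and clearly $D_w\subseteq Z_{S^-}$.

For the converse, let $\rho:X\to X_{\leq S^-}$ send $x\in X_{S'}$ to $x\rst I_{S'\wedge S^-}$. This retraction is continuous, because the preimage of a cone is either that cone or empty. Its extension $\beta\rho:\beta X\to\beta X$ fixes $Z_{S^-}$ pointwise. Suppose $p\in Z_{S^-}$ is the limit of $q\in E_u$. Then $p=\beta\rho(p)$ is the limit of the image $q'$ of $q$ under restriction to $I_{S^-}$. A coordinate in $I_{S^-}$ that is large at $q$ is large at $q'$, as it has fewer predecessors in $I_{S^-}$ than in $I_S$. Thus $q'\in E_w$ and $p\in D_w$.
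\end{proof}

\begin{lem}\label{meet}
$D_u\cap D_v=D_{u\wedge v}$, for all $u,v\in T$.
\end{lem}

\begin{proof}
First, $D_{u^-}\subseteq D_u$. If $u^-$ and $u$ are in the same sheet, this holds because $\Lambda_u\subseteq\Lambda_{u^-}$. Otherwise it follows from Lemma \ref{attach}. So $D_{u\wedge v}\subseteq D_u\cap D_v$.

We prove the other inclusion by induction on the total number of predecessors of $u$ and $v$. Let $u\in S$, $v\in S'$ and $p\in D_u\cap D_v$.

\textsc{Case 1:} $S=S'$. Then $u\wedge v\in S$ and $\Lambda_{u\wedge v}=\Lambda_u\cup\Lambda_v$, so $E_{u\wedge v}=E_u\cap E_v$. If $p\notin Z_{S^-}$, then by Lemma \ref{levels}(ii) $p$ is the limit of an ultrafilter in $E_u\cap E_v$. If $p\in Z_{S^-}$, then by Lemma \ref{attach} we have $p\in D_{(\min S)^-}\subseteq D_{u\wedge v}$.

\textsc{Case 2:} $S\neq S'$. By symmetry assume $S\not\leq S'$, and let $w:=(\min S)^-$. Then $p\in Z_{S\wedge S'}\subseteq Z_{S^-}$, so $p\in D_w$ by Lemma \ref{attach}. Since $\min S\not\leq v$, we have $u\wedge v=w\wedge v$, and the induction hypothesis applies to $w$ and $v$.
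\end{proof}

The next lemma explains the order \eqref{order}. The coordinate $S_1$ is large and comes after all the nodes, so it can be used to bound their values.

\begin{lem}\label{dense}
The space $D_u$ has no isolated points. If $u$ is not the root of $T$, then $D_u\setminus D_{u^-}$ is dense in $D_u$.
\end{lem}

\begin{proof}
Let $u\in S$, and let $C$ be clopen and $u$-positive. Consider the pairs $(y,k)$, where $y$ assigns values to all the nodes in $I_S$ and $k\geq\max y$ is a value for the coordinate $S_1$. For each such pair that has an extension in $C\cap X_S$, select one extension. Let $A$ be the set of selected points.

The set $A$ is still $u$-positive. Indeed, for each $y$ we discarded only finitely many values of $k$, and none of the coordinates after $S_1$ is in $\Lambda_u$. Moreover, $A$ has finite intersection with each cone $V_x$, $x\in X_{S_1}$, since $x$ determines $k$ and $k$ bounds $y$. Therefore, for every $B\subseteq A$, the set
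\[
C_B:=C\cap\bigcup_{x\in B}V_x
\]
is clopen in $X$. It is disjoint from $X_{\leq S^-}$, and $C_B\cap X_S=B$.

For each $y$ having infinitely many extensions in $A$, divide them into two infinite parts. Collecting the first parts and the second parts, we obtain two disjoint $u$-positive sets $B,B'\subseteq A$. The sets $C_B$ and $C_{B'}$ are disjoint. So, by \eqref{meets}, $\ol C$ contains at least two points of $D_u$. This proves the first statement.

For the second one it suffices to find a $u$-positive $B\subseteq A$ such that $\ol{C_B}$ misses $D_{u^-}$. If $u=\min S$, take $B:=A$ and recall that $D_{u^-}\subseteq Z_{S^-}$.

Otherwise $u^-\in S$ and $\Lambda_{u^-}=\Lambda_u\cup\{u\}$, while $u\notin\Lambda_u$. In the statement that $A$ is $u$-positive, the coordinate $u$ is thus bound by ``there exists''. For every assignment $z$ to the earlier coordinates let $h(z)$ be a witness for this quantifier, or $0$ if there is none. Let $B$ consist of those $x\in A$ for which $x(u)=h(z)$, where $z$ is the restriction of $x$ to the earlier coordinates. Then $B$ is $u$-positive. It is disjoint from $M(u,h)$, so it is not $u^-$-positive. By \eqref{meets}, $\ol{C_B}$ misses $D_{u^-}$.
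\end{proof}

We summarize the two constructions.

\begin{prop}\label{summary}
Let $T$ be a tree divided into sheets, and let $d$ be the depth of the tree of sheets $\Sigma$. There are an interior map $\pi:\beta(\gw^d)\to\Sigma$, a closed set $P\subseteq\beta(\gw^d)$, and an interior map $g$ from $P$ onto $T$ such that
\begin{enumerate}
\item $g(p)$ belongs to the sheet $\pi(p)$, for each $p\in P$;
\item each fiber of $g$ is locally compact and has no isolated points.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $X$ with $\gw^d$, and take $\pi$ from Lemma \ref{levels}. By Lemmas \ref{meet} and \ref{dense}, Lemma \ref{criterion} applies to the sets $D_u$ and yields $P$ and $g$. The fiber $g^{-1}(u)$ is $D_u\setminus D_{u^-}$, or $D_u$ if $u$ is the root. It is open in the compact space $D_u$, so (ii) follows from Lemma \ref{dense}. If $u\in S$, the fiber is contained in $Z_S$, and by Lemma \ref{attach} it misses $Z_{S^-}$. This gives (i).
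\end{proof}

\section{Proof of the main lemma}

Let $(F,G,r)$ be a rooted $n$-roach. Let $T$ be the tree of strictly increasing sequences of clusters of $F$ that start with the root cluster, ordered by extension. For $u\in T$ let $e(u)$ be the last cluster of $u$. The map $e$ is an interior map from $T$ onto the poset of clusters of $F$.

Since $r$ is constant on clusters, it induces a monotone map $\hat r:T\to G$. Mark the edge between $u^-$ and $u$ iff $\hat r(u^-)=\hat r(u)$. Then $\hat r$ is constant on the resulting sheets, and it induces a strictly increasing map $\theta:\Sigma\to G$. In particular, the depth $d$ of $\Sigma$ is at most $n$.

The map $\theta$ is open. Indeed, let $t\geq\theta(S)$ and $u\in S$. The points of $e(u)$ lie below $\hat r(u)=\theta(S)$, hence below $t$. So there is a $v\geq u$ with $e(v)=\{t\}$. The sheet $S'$ of $v$ satisfies $S'\geq S$ and $\theta(S')=r(t)=t$. As $G$ is an upset, $\theta$ is an interior map from $\Sigma$ to $F$.

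Take $\pi$, $P$ and $g$ from Proposition \ref{summary}. A locally compact Hausdorff space without isolated points can be partitioned into any finite number of dense subsets \cite{Hew,Ced}. For each $u\in T$, partition $g^{-1}(u)$ into dense subsets $P_{u,w}$ indexed by the points $w\in e(u)$. Define $f:\beta(\gw^d)\to F$ by
\[
f(p):=\begin{cases}
w, & \text{if $p\in P_{u,w}$,}\\
\theta(\pi(p)), & \text{if $p\notin P$.}
\end{cases}
\]
We check that, for each point $p$, some neighborhood of $p$ is mapped into $\up f(p)$, and the image of every neighborhood contains $\up f(p)$. This means that $f$ is interior.

\medskip
\textsc{Case 1:} $p\notin P$. On the open complement of $P$ the map $f$ coincides with the interior map $\theta\circ\pi$, so both statements hold.

\medskip
\textsc{Case 2:} $p\in P_{u,w}$. Choose a neighborhood $U$ of $p$ such that $g(U\cap P)\subseteq\up u$ and $\pi(U)\subseteq\up\pi(p)$. Then $f(U\cap P)\subseteq\up w$, because $e$ is monotone. By Proposition \ref{summary}(i) we have $\theta(\pi(p))=\hat r(u)=r(w)\geq w$. Hence $f(U\setminus P)\subseteq\up w$ as well.

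Now let $U$ be any open neighborhood of $p$, and let $w'\geq w$. There is a $v\geq u$ with $w'\in e(v)$. Since $g$ is open, $U$ meets $g^{-1}(v)$, and therefore it meets the dense subset $P_{v,w'}$. Thus $w'\in f(U)$.

\medskip
Finally, $f$ is onto, because $g$ and $e$ are onto and all the sets $P_{u,w}$ are nonempty. Lemma \ref{main} is proved, and with it Theorems \ref{first} and \ref{second}.\qed

\appendix
\section{Appendix: Comparison of the logics}

\begin{prop}
The logics listed in Theorem \ref{second} are pairwise distinct.
\end{prop}

\begin{proof}
For $1\leq k<\gw$ let $Y_k$ be the tree of binary strings of length less than $k$, and let $Y_k^+$ be $Y_k$ with a two-element cluster added at the bottom. Both frames are $k$-roaches with $G=Y_k$. By Corollary \ref{roachlogic} they validate $\R_n$ for $n\geq k$.

We claim that $Y_{n+1}$ refutes $\sigma_{n,n}$. The variables of $\nu_n$ correspond naturally to the nonempty strings $s\in Y_{n+1}$. Interpret each of them as $\up s$. By induction from the leaves, the copy of $\nu_{n-|s|}$ that corresponds to $s$ fails, within $\up s$, at $s$ only. So $\nu_n$ fails exactly at the root. There $\Box\zeta_n$ can be made false as well, which proves the claim. It follows that $Y_k$ and $Y_k^+$ refute $\R_n$ for $n<k$.

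A rooted frame that refutes two logics refutes their intersection: consider $\Box\phi\lor\Box\psi$, where $\phi$ and $\psi$ have no common variables. Hence, for $n\leq m$, the logic $\R_n\cap\Grz_m$ is valid in $Y_k$ iff $k\leq m$, and in $Y_k^+$ iff $k\leq n$. The logic $\Grz_m$ is valid in $Y_k$ iff $k\leq m$, and it is valid in no $Y_k^+$. So these frames distinguish all the listed logics.
\end{proof}

\begin{prop}
$\R_\gw$ is not finitely axiomatizable.
\end{prop}

\begin{proof}
Since $\sigma_{\gw,k+1}$ yields $\sigma_{\gw,k}$ by substitution, it is enough to find, for each $k$, a frame validating $\sigma_{\gw,k}$ and refuting $\sigma_{\gw,k+1}$. Take $k+2$ rows of two points each, numbered $1,\dots,k+2$ from the top. Put each point below all points of the rows with smaller numbers. Make row $k+2$ a cluster, and leave the other rows antichains.

By induction on $j\leq k$, a formula of $\cH_j$ has the same truth value at all points of the rows with numbers greater than $j$. For the inductive step let $H\in\cH_j$. If $\Box A\land\neg H$ holds somewhere, then by the induction hypothesis it holds in a row with number at most $j+1$. In that case $\Box(\Box A\to H)$ fails throughout the rows after $j+1$, and otherwise it holds everywhere.

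Thus, if $\nu_k$ fails in the cluster, it also fails in row $k+1$. Outside the cluster $\Box\zeta_\gw$ is always true. Hence $\sigma_{\gw,k}$ is valid.

On the other hand, let the variable $p_t$ denote $\up t$. Put $K_1:=\bot$ and
\[
K_{j+1}:=\Box(\Box p_t\to K_j)\lor\Box(\Box p_{t'}\to K_j),
\]
where $t,t'$ are the points of row $j\leq k+1$. By induction, $K_j$ fails exactly in the rows with numbers at least $j$. So $K_{k+2}\in\cH_{k+1}$ fails exactly in the cluster, where $\Box\zeta_\gw$ can be made false too. This refutes an instance of $\sigma_{\gw,k+1}$.
\end{proof}

\end{document}
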